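\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\Ng}{N_{\rm gen}}
\newcommand{\PV}{{\mathcal P}_V}

\begin{document}

\title{Counting Tropical Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of combinatorial types of tropical complexes generated by $r$ points in $\TP^{n-1}$ is determined to first order in the exponent, uniformly in $r$ and $n$. For $r=n$ it is $4^{n^3+o(n^3)}$. When both parameters grow, the same estimate is shown to hold for the underlying abstract graphs. An extension to parametric families gives a subexponential bound for shadows of the Birkhoff polytope.
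\end{abstract}

\maketitle

\section{Introduction}

In tropical arithmetic, the sum and product of two real numbers are
$$ a\oplus b \,:=\, \min(a,b) \qquad\hbox{and}\qquad a\odot b \,:=\, a+b. $$
We read the rows of a real $r\times n$ matrix $V=(v_{ij})$ as $r$ points in the space $\TP^{n-1}=\RR^n/(1,\ldots,1)\RR$. Their tropical linear combinations form a \emph{tropical polytope}. The \emph{type} of a point $x\in\TP^{n-1}$ is the tuple $(S_1,\ldots,S_n)$, where
$$ S_j \quad=\quad \bigl\{\, i \,:\, v_{ij}-x_j=\min_k\,(v_{ik}-x_k) \,\bigr\}. $$
Types divide the tropical polytope into polyhedral cells. These cells form the \emph{tropical complex} generated by $V$, and the list of their types is its \emph{combinatorial type}. The main theorem of Develin and Sturmfels \cite[Theorem 1]{DS} identifies combinatorial types with regular subdivisions of $\Delta_{r-1}\times\Delta_{n-1}$. The matrix and its type are \emph{generic} if the subdivision is a triangulation.

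Our aim is to make this classification quantitative for all $r$ and $n$. Let $N(r,n)$ be the number of combinatorial types and $\Ng(r,n)$ the number of generic ones. Both are symmetric in $r$ and $n$, so we assume $2\le n\le r$ throughout. We set
$$ d \,=\, (r-1)(n-1) \qquad\hbox{and}\qquad F\,=\,\binom{r+n-2}{n-1}. $$
Here $d$ is the dimension of the space of matrices modulo adding constants to rows and columns, and $F$ is the number of vertices of a generic tropical complex \cite[Corollary 25]{DS}.

Santos \cite{San} proved $N(r,n)\le (ern/2)^{n(n-1)(r-1)}$ and deduced that $N(r,n)=r^{\Theta(r)}$ for fixed $n$. He expected the true order to be $(rn)^{\Theta(rn)}$. This was refuted by Allamigeon, Chen, Gaubert and Goaoc \cite{ACGG}, whose work is the closest to ours. They showed that for \emph{fixed} $n$,
\begin{equation}\label{acgg}
2^{-O(r)}\,(\log_2 r)^{-(n-1)^2r} \,\,\le\,\, \Ng(r,n)\,/\,r^{(n-1)^2r} \,\,\le\,\, 2^{O(r)},
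\end{equation}
with constants depending on $n$. Their theorem does not cover the case in which both parameters grow.

From now on logarithms are natural, and constants in $O(\cdot)$ are absolute unless we say otherwise. Section 2 relates types to the assignment problem and gives upper bounds. Section 3 contains two constructions, which lead to our main result.

\begin{thm}\label{main}
For all $2\le n\le r$, both $\log N(r,n)$ and $\log\Ng(r,n)$ are equal to
$$ \bigl(1+O(\eta)\bigr)\,(r-1)(n-1)\,\log\binom{r+n-2}{n-1},
\qquad\hbox{where}\quad \eta=\min\Bigl\{\sqrt{\tfrac{\log n}{n}},\,\tfrac{\log n}{\log r}\Bigr\}. $$
In particular, $N(r,n)=F^{(1+o(1))d}$ as $r\to\infty$, uniformly in $n$.
\end{thm}

For example, $\Delta_{n-1}\times\Delta_{n-1}$ has $4^{n^3+o(n^3)}$ regular triangulations. For fixed $n$, the theorem gives $\Ng(r,n)=r^{(n-1)^2r}e^{O(r)}$ with a constant depending on $n$, so it removes the power of $\log_2 r$ from (\ref{acgg}). The upper bound $\Ng\le F^d$ is easy, and the substance of the theorem is that it is always attained to first order. We do not determine the second-order term.

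A combinatorial type is a labeled object. In Section 4 we discard the labels and all cells of dimension at least two, and we show that little is lost.

\begin{thm}\label{graphs}
At most $(2rn)^{rn}$ generic combinatorial types have tropical complexes whose graph is isomorphic to a given graph. Hence the number of non-isomorphic graphs of generic tropical complexes is $F^{(1+O(\sqrt{\log n/n}))\,d}$.
\end{thm}

Theorem \ref{main} says that each of the $d$ degrees of freedom contributes a factor of about $F$. For large $n$ the same rate governs families of any dimension.

\begin{thm}\label{families}
For $1\le k\le d$, let $N_k(r,n)$ be the largest number of combinatorial types that occur in a $k$-dimensional affine subspace of $\RR^{r\times n}$. Then
$$ \log N_k(r,n) \quad=\quad \Bigl(1+O\Bigl(\frac{\log^2 n}{\sqrt n}\Bigr)\Bigr)\,k\log F. $$
\end{thm}

This is proved in Section 5. The proof also shows that a planar projection of the Birkhoff polytope has at most $2^{O(\sqrt n\log^2 n)}$ vertices, improving the bound $2^{O(n)}$ of Hrube\v s and Yehudayoff \cite{HY}.

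\section{Types and optimal matchings}

We regard the rows and columns of $V$ as the \emph{nodes} of the complete bipartite graph $K_{r,n}$, and the positions $(i,j)$ as its edges. The weight $V(M)$ of a set $M$ of edges is the sum of its entries. A matching is \emph{optimal} if it has the least weight among all matchings on the same nodes. Thus the optimal matchings are the minimizing terms in the tropical minors of $V$. A cycle splits into two matchings, and the difference of their weights, in either order, is an \emph{alternating sum} of the cycle.

Consider the polyhedron
$$ \PV \quad=\quad \bigl\{\,(y,z)\in\RR^{r+n}/(1,\ldots,1,-1,\ldots,-1)\RR \,:\, y_i+z_j\le v_{ij} \hbox{ for all } i,j\,\bigr\}. $$
The \emph{tight set} of a face consists of the edges $(i,j)$ for which equality holds on that face. We use the following facts from \cite[\S 4]{DS}. The tight sets are the cells of the regular subdivision defined by $V$. A face is bounded exactly when its tight set meets every node. The complex of bounded faces is isomorphic to the tropical complex. Finally, $V$ is generic exactly when no tight set contains a cycle. In particular, $V$ is generic if no alternating sum vanishes.

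The next description of types is well known (cf.~\cite{OY}).

\begin{lem}\label{matchings}
Two matrices have the same combinatorial type if and only if they have the same optimal matchings.
\end{lem}

\begin{proof}
We claim that a set $G$ of edges lies in a tight set if and only if all matchings contained in $G$ are optimal. If a point of $\PV$ has equality on $G$, then summing the inequalities shows that these matchings are optimal.

For the converse, form a digraph with an arc $i\to j$ of length $v_{ij}$ for every edge, and an arc $j\to i$ of length $-v_{ij}$ for every edge in $G$. A simple directed cycle consists of a matching in $G$ and a matching on the same nodes, so its length is nonnegative. Hence there is a potential $\pi$ with $\pi_j-\pi_i\le v_{ij}$ for all edges and with equality on $G$. Take $y_i=-\pi_i$ and $z_j=\pi_j$. This proves the claim.

The claim shows that the optimal matchings determine the maximal cells of the subdivision. Subsets of optimal matchings are optimal, so it also shows that the optimal matchings are precisely the matchings that lie in cells.
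\end{proof}

We record some elementary estimates. The formula $F=\prod_{k=1}^{n-1}(r-1+k)/k$ gives
\begin{equation}\label{Fbounds}
\max(2,r/n)^{n-1}\,\le\, F\,\le\, r^{n-1}.
\end{equation}
Hence $\log F\ge\frac n4\log(2r/n)$. Since $\log r\le\log(2r/n)+\log n$, it follows that
\begin{equation}\label{logr}
\frac{\log r}{\log F} \quad=\quad O\Bigl(\frac{\log n}{n}\Bigr).
\end{equation}
We also use the standard fact that $H$ affine functions on $\RR^k$ take at most $\sum_{i\le k}2^i\binom Hi$ sign vectors in $\{-,0,+\}^H$. This number is at most $(2H+1)^k$, and it is at most $(2eH/k)^k$ when $H\ge k$.

The first bound below comes from counting lattice points, which is also the method used for the upper bounds in \cite{ACGG}.

\begin{prop}\label{upper}
We have $\Ng(r,n)\le F^d$ and
$$ \log N(r,n) \quad\le\quad d\,\bigl(\log F+O(\min\{\log r,\,n\log n\})\bigr). $$
\end{prop}

\begin{proof}
Regular subdivisions correspond to the nonempty faces of the secondary polytope, and regular triangulations to its vertices \cite[Chapter 7]{GKZ}. Every triangulation of $\Delta_{r-1}\times\Delta_{n-1}$ has $F$ maximal simplices, all of the same volume. After scaling, the $(i,j)$ coordinate of a vertex is therefore the number of maximal simplices containing $(i,j)$, an integer between $1$ and $F$. The row and column sums are constant on the secondary polytope, so a point of it is determined by $d$ coordinates. Thus $\Ng\le F^d$.

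A $k$-dimensional face contains in its relative interior the barycenter of $k+1$ of its vertices. There are at most $((k+1)F)^d$ such barycenters. Summing over $k$ gives $N\le(d+1)^{d+1}F^d$, which is the bound with $\log r$.

A matching is optimal exactly when no exchange along an alternating cycle lowers its weight. By Lemma \ref{matchings}, the signs of the alternating sums thus determine the type. There are at most $2(rn)^n$ cycles, and their alternating sums are linear forms on a quotient space of dimension $d\ge rn/4$. Hence $N\le(16e\,(rn)^{n-1})^d$. By (\ref{Fbounds}), this is the bound with $n\log n$.
\end{proof}

\section{Building many tropical complexes}

Our matrices will have the form $U+\varepsilon W$, where $U$ is an integer matrix with many ties and $W$ breaks those ties. As in \cite{ACGG}, we fix a small part of the data and vary the rest against it. When $r$ and $n$ are comparable we cannot afford to set aside whole rows for this purpose. Instead we fix a sparse set of entries that meets almost every row and column.

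Let $U$ be an integer $r\times n$ matrix, and let $E=(e_1,\ldots,e_s)$ be a list of distinct edges. A \emph{test} for $e_a$ is a square submatrix $I\times J$ whose $U$-optimal perfect matchings have the following properties: one of them contains $e_a$, one of them avoids $e_a$, and none contains an $e_b$ with $b>a$. Given a real matrix $W$, the \emph{threshold} of the test is
$$ \min_{M\not\ni e_a} W(M) \,\,-\,\, \min_{M\ni e_a} W(M\setminus e_a), $$
where $M$ runs over these matchings. It does not depend on the entries of $W$ at $e_a,\ldots,e_s$. We call a family of real numbers \emph{independent} if it is linearly independent over $\QQ$.

\begin{lem}\label{thresholds}
Fix independent values for the entries of $W$ outside $E$. Suppose that for every $a$, and all values at $e_1,\ldots,e_{a-1}$ that keep the entries independent, the tests for $e_a$ have at least $t_a$ distinct thresholds. Then some $s$-dimensional affine subspace of $\RR^{r\times n}$ contains matrices of at least $\prod_a(t_a+1)$ generic types.
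\end{lem}

\begin{proof}
We choose the entries at $e_1,\ldots,e_s$ in turn. At step $a$, we take $t_a$ thresholds, which cut the real line into $t_a+1$ open intervals. From each interval we select a number outside the $\QQ$-span of the entries fixed so far. This branching process yields $\prod_a(t_a+1)$ matrices $W$, each with independent entries.

Choose one $\varepsilon>0$ so small that, for each of these $W$, the matrix $U+\varepsilon W$ compares matchings first by $U$ and then by $W$. No alternating sum of $U+\varepsilon W$ vanishes, so this matrix is generic. Two different matrices $W$ first differ at some $e_a$, and their entries there are separated by the threshold of a test. The optimal perfect matching of that test contains $e_a$ for the smaller entry and avoids $e_a$ for the larger one. By Lemma \ref{matchings}, the types differ.
\end{proof}

We first treat large $n$. The tests below are decided by a single cycle that passes through all of their rows and columns. Such a cycle remembers which submatrix was chosen, and so different tests have different thresholds.

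\begin{prop}\label{blocks}
Let $m\ge5$, $p=\lfloor r/m\rfloor$ and $q=\lfloor n/m\rfloor$, and assume $q\ge2$. Set
$$ s=(m-3)(m-4)(p-1)(q-1) \qquad\hbox{and}\qquad t=\binom{p+q-2}{q-1}^{m-2}. $$
For each $k\le s$, some $k$-dimensional affine subspace of $\RR^{r\times n}$ contains matrices of at least $t^k$ generic types.
\end{prop}

\begin{proof}
Take consecutive blocks $R_1<\cdots<R_m$ of $p$ rows each, and $C_1<\cdots<C_m$ of $q$ columns each. Let $\rho_c$ be the first row of $R_c$ and $\gamma_c$ the last column of $C_c$. We call the edges $(\rho_{c+1},\gamma_c)$ \emph{short links} and the edges $(\rho_{c+2},\gamma_c)$ \emph{long links}. Define
$$ u_{ij}\,=\,\begin{cases}
0 & \hbox{if $(i,j)$ lies in some $R_c\times C_c$ or is a short link,}\\
1 & \hbox{if $(i,j)$ is a long link, or $i=\rho_1$ and $j\notin C_1$, or $j=\gamma_m$ and $i\notin R_m$,}\\
4 & \hbox{otherwise.}
\end{cases} $$
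There are exactly $s$ edges $(i,j)$ with
$$ i\in R_a\setminus\rho_a,\qquad j\in C_b\setminus\gamma_b,\qquad 2\le a,b\le m-1,\qquad |a-b|\ge2. $$
Let $E$ consist of any $k$ of them. Outside $E$, choose independent entries of $W$ such that $|w_{ij}+ij|<1/(2n)$ on the blocks $R_c\times C_c$. By the rearrangement inequality, the unique $W$-optimal matching between equally large subsets of $R_c$ and $C_c$ is the increasing one.

Fix $e=(i,j)\in E$, with $a$ and $b$ as above, and let $A=\{1,\ldots,m\}\setminus\{a,b\}$. For each $c\in A$ choose sets $X_c\subseteq R_c$ and $Y_c\subseteq C_c$ of equal size with $\rho_c\in X_c$ and $\gamma_c\in Y_c$. By Vandermonde's identity there are $t$ ways to make these choices. Put
$$ I\,=\,\{i\}\cup\bigcup_{c\in A}X_c \qquad\hbox{and}\qquad J\,=\,\{j\}\cup\bigcup_{c\in A}Y_c. $$
We claim that the $U$-optimal perfect matchings of $I\times J$ are the following:
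\begin{itemize}
\item[(i)] the edge $e$, together with arbitrary perfect matchings of the blocks $X_c\times Y_c$;
\item[(ii)] the edges $(\rho_1,j)$ and $(i,\gamma_m)$, the links $(\rho_{c'},\gamma_c)$ for consecutive elements $c<c'$ of $A$, and arbitrary perfect matchings of the blocks $(X_c\setminus\rho_c)\times(Y_c\setminus\gamma_c)$.
\end{itemize}
All of these have weight $4$, since (ii) uses exactly two long links.

Conversely, let $M$ be a perfect matching of $I\times J$ with $U(M)\le4$. If $e\in M$, then all its other edges have weight zero. Each of them joins a row in some block $c$ to a column in block $c$ or $c-1$. The block indices of these rows and of these columns have the same sum, so no link occurs, and $M$ is of kind (i).

Suppose that $e\notin M$. Within $I\times J$, all entries of $U$ in row $i$ or column $j$ are $4$, except for the entries $1$ at $(i,\gamma_m)$ and $(\rho_1,j)$. Row $i$ and column $j$ are covered by two different edges of positive weight, so $M$ has no edge of weight $4$. Therefore $M$ contains $(i,\gamma_m)$ and $(\rho_1,j)$, and its other edges are links or lie inside blocks. After the removal of these two edges, block $1$ has one surplus column, block $m$ has one surplus row, and all other blocks are balanced. Hence the links in $M$ form a single increasing chain in $A$ from $1$ to $m$. This chain needs one long link to pass over $a$ and another to pass over $b$. These bring the weight to $4$, so all other links are short. The chain thus visits all of $A$, and $M$ is of kind (ii). This proves the claim.

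None of these matchings contains an edge of $E$ other than $e$, so $I\times J$ is a test for $e$. Write $I\setminus i=\{i_1<\cdots<i_\ell\}$ and $J\setminus j=\{j_1<\cdots<j_\ell\}$. The matchings of least $W$-weight of the two kinds are
$$ \{e,\,(i_1,j_1),\ldots,(i_\ell,j_\ell)\} \qquad\hbox{and}\qquad \{(i_1,j),\,(i_2,j_1),\ldots,(i_\ell,j_{\ell-1}),\,(i,j_\ell)\}. $$
The threshold is therefore the sum of the entries of $W$, with alternating signs, along the path $j,i_1,j_1,\ldots,i_\ell,j_\ell,i$. By independence, it determines this path and hence $I$ and $J$. So $e$ has $t$ distinct thresholds, and Lemma \ref{thresholds} applies.
\end{proof}

\begin{cor}\label{largen}
Let $\xi=\sqrt{\log n/n}$. For $1\le k\le d$, some $k$-dimensional affine subspace of $\RR^{r\times n}$ contains matrices of at least $F^{(1-O(\xi))k}$ generic types.
\end{cor}

\begin{proof}
For bounded $n$ there is nothing to prove. For large $n$, take $m=\lfloor1/\xi\rfloor$ and $\lambda=1-2m/n$. Then $p-1\ge\lambda r/m$ and $q-1\ge\lambda n/m$, so that
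$$ s \,\,\ge\,\, (1-7/m)\,\lambda^2rn \,\,\ge\,\, (1-O(\xi))\,d. $$
The function $\phi(x,y)=(x+y)\log(x+y)-x\log x-y\log y$ is homogeneous of degree one and increasing in each variable. It satisfies the usual entropy estimate
$$ \phi(x,y)-\log(x+y+1)\,\,\le\,\,\log\binom{x+y}{y}\,\,\le\,\,\phi(x,y). $$
In particular $\phi(r,n)\ge\log F$. Using (\ref{logr}), we obtain
$$ \log t \,\,\ge\,\, (m-2)\Bigl(\frac\lambda m\,\phi(r,n)-\log(2r)\Bigr) \,\,\ge\,\, (1-O(\xi))\log F. $$
Apply Proposition \ref{blocks} in dimension $\min(k,s)$, and enlarge the subspace if necessary.
\end{proof}

Our second construction is for $r$ much larger than $n$. Here some rows are set aside to test the others. These rows are themselves tested by a smaller supply of rows, and so on. The recursion is what avoids the logarithmic factor in (\ref{acgg}).

For each $j<n$, fix an ordering $c_0,c_1,\ldots,c_{n-1}$ of the columns with $c_0=j$ and $c_{n-1}=n$. For $1\le\ell<n$, define a vector $\delta^{j,\ell}\in\ZZ^n$ as follows. Its coordinate in a column $c\in\{c_{\ell-1},c_\ell\}$ is $1$ if $c\in\{j,n\}$ and $0$ otherwise. All its other coordinates are $2$.

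\begin{ex}\rm
For $n=3$ and $j=1$ we get $\delta^{1,1}=(1,0,2)$ and $\delta^{1,2}=(2,0,1)$. The tropical determinant of
$$ \begin{pmatrix}0&0&0\\1&0&2\\2&0&1\end{pmatrix} $$
is $1$. It is attained by exactly two matchings, which together form a hexagon.
\end{ex}

\begin{lem}\label{gadget}
For any $u\in\ZZ^n$, the matrix with rows $u,\,u+\delta^{j,1},\ldots,u+\delta^{j,n-1}$ has exactly two optimal perfect matchings. They match the first row to the columns $j$ and $n$ respectively, and their union is a cycle of length $2n$.
\end{lem}

\begin{proof}
Adding $u$ to all rows does not affect optimality, so let $u=0$. A matching that uses an entry $2$ has weight at least $2$. Any other perfect matching sends the first row to some $c_k$. It must then send the row $\delta^{j,\ell}$ to $c_{\ell-1}$ for $\ell\le k$, and to $c_\ell$ for $\ell>k$. Its weight is $1$ if $k\in\{0,n-1\}$ and is $2$ otherwise.
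\end{proof}

\begin{prop}\label{smalln}
We have $\,\log\Ng(r,n)\,\ge\,(n-1)^2\,r\,\bigl(\log r-O(\log n)\bigr)$.
\end{prop}

\begin{proof}
We may assume $r\ge16$. Put $\beta=(n-1)^2$ and $K=\lfloor\log r/(2\log 2\beta)\rfloor$, so that $(2\beta)^K\le\sqrt r$. Let $m_0$ be the largest multiple of $(2\beta)^K$ not exceeding $r/2$, and let $m_k=m_0/(2\beta)^k$. Note that $m_0\ge r/2-\sqrt r\ge r/4$.

Consider the rooted tree of depth $K$ in which every non-leaf has $\beta$ children, labeled by the pairs $(j,\ell)$ with $1\le j,\ell<n$. To each vertex $g$ of depth $k$ we assign its own group of $m_k$ rows. Depth $k$ uses $m_02^{-k}$ rows, so fewer than $r$ rows are used in all. In the matrix $U$, every row in the group of $g$ equals a vector $u_g$. This vector is zero for the root, and it is $u_g+\delta^{j,\ell}$ for the child $(j,\ell)$ of $g$. Unused rows are zero.

Let $E$ consist of the edges $(i,j)$ such that $j<n$ and row $i$ has depth less than $K$, listed by decreasing depth. Fix any independent entries of $W$ outside $E$. Let $(i,j)\in E$, where $i$ belongs to a vertex $g$ of depth $k$. Take all columns, the row $i$, and one row from each of the children $(j,1),\ldots,(j,n-1)$ of $g$.

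By Lemma \ref{gadget}, the $U$-optimal perfect matchings of this submatrix use only $(i,j)$, the edge $(i,n)\notin E$, and edges in deeper rows. So the submatrix is a test for $(i,j)$. Its threshold is a signed sum of entries of $W$ along a path through all the chosen rows. By independence, the $m_{k+1}^{n-1}$ choices of rows give distinct thresholds. Each row has $n-1$ edges in $E$ or none, so Lemma \ref{thresholds} yields
$$ \log\Ng \,\,\ge\,\, \beta\,m_0\sum_{k=0}^{K-1}2^{-k}\bigl(\log m_0-(k+1)\log2\beta\bigr)
\,\,\ge\,\, \beta\,m_0\bigl(2(1-2^{-K})\log m_0-4\log2\beta\bigr). $$
Since $2^{-K}\le1/(K+1)\le2\log(2\beta)/\log r$, the last bracket is at least $2\log r-O(\log n)$. The result follows from $r/2-\sqrt r\le m_0\le r/2$.
\end{proof}

\noindent{\sl Proof of Theorem \ref{main}: }
Corollary \ref{largen} with $k=d$, Proposition \ref{upper} and (\ref{logr}) give the estimate with relative error $O(\sqrt{\log n/n})$. This suffices if $r<n^2$, because then $\log n/\log r>1/2$.

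Let $r\ge n^2$. By (\ref{Fbounds}) we have $(n-1)^2r\log r\ge d\log F$. Propositions \ref{upper} and \ref{smalln} then show that $\log N$ and $\log\Ng$ both equal $d(\log F+O(n\log n))$. Also by (\ref{Fbounds}), $\log F\ge\frac n4\log r$ in this range. So the relative error is $O(\log n/\log r)$ as well.

For the last assertion, distinguish the cases $n\le\log^3r$ and $n>\log^3r$. In both, $\eta=O(\log\log r/\log r)$ as $r\to\infty$.
\qed

\section{Graphs of tropical complexes}

In this section $V$ is generic. Then $\PV$ is a simple polyhedron of dimension $r+n-1$. We identify the cells of the tropical complex with the nonempty bounded faces of $\PV$. To keep two kinds of edges apart, we now call the edges of $K_{r,n}$ \emph{positions}.

The tight set $T(x)$ of a vertex $x$ is a spanning tree of $K_{r,n}$. The faces containing $x$ are obtained by deleting positions from $T(x)$, and such a face is bounded if no node becomes isolated. Call a position of $T(x)$ \emph{inner} if neither of its nodes is a leaf. This gives two rules.
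\begin{itemize}
\item[(a)] The bounded edges $\alpha$ at $x$ correspond bijectively to the inner positions $\lambda(x,\alpha)$ of $T(x)$. The tight set of $\alpha$ is $T(x)\setminus\lambda(x,\alpha)$.
\item[(b)] Two bounded edges at $x$ lie in a common $2$-cell if and only if their positions do not share a node of degree two in $T(x)$.
\end{itemize}

A \emph{height function} is a linear functional that is positive on all nonzero recession directions of $\PV$ and takes distinct values on the vertices. Any set of descending edges at $x$ spans a face on which the height is maximal at $x$. Such a face is bounded.

The next lemma adapts Kalai's argument for simple polytopes \cite{Kal}. A version for unbounded polyhedra with directed graphs is discussed in \cite{HJP}.

\begin{lem}\label{kalai}
The abstract graph of a generic tropical complex determines which sets of vertices are cells.
\end{lem}

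\begin{proof}
Given a linear order on the vertices, let $\delta(x)$ be the number of earlier neighbors of $x$. A cell is determined by its last vertex and its edges at that vertex. Hence the number of cells is at most $\sum_x2^{\delta(x)}$. Equality holds exactly when every set of edges from a vertex $x$ to earlier neighbors spans a cell with last vertex $x$. This is the case for the order given by a height function. Call an order \emph{good} if it minimizes $\sum_x2^{\delta(x)}$. This notion depends only on the graph, and equality holds for every good order.

We claim that the graphs of cells are the connected regular induced subgraphs whose vertices form an initial segment of a good order. The graph of a cell is induced, connected and regular. A functional that is minimized exactly on the cell can be perturbed to a height function, and in its order the vertices of the cell come first.

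Conversely, let $x$ be the last vertex of such a subgraph, of degree $k$. The $k$ edges of the subgraph at $x$ span a $k$-cell with last vertex $x$, so all vertices of this cell lie in the subgraph. A connected $k$-regular graph has no proper nonempty $k$-regular subgraph. Hence the two graphs coincide.
\end{proof}

\noindent{\sl Proof of Theorem \ref{graphs}: }
Let $\Gamma$ be the graph of one generic tropical complex, with its vertices ordered by a height function. Every vertex except the first has an earlier neighbor.

At most $d$ vertices have exactly one earlier neighbor. Indeed, at such a vertex $x$ all other edges of $\PV$, bounded or not, ascend. They span a facet whose lowest point is $x$. Different vertices give different facets, and none of these contains the first vertex. There are at most $rn-(r+n-1)=d$ such facets.

Now take any generic $V$ together with an isomorphism from $\Gamma$ to the graph of its tropical complex. This equips $\Gamma$ with trees $T(x)$ and labels $\lambda(x,\alpha)$. The trees are the maximal simplices of the triangulation, so they determine the type of $V$. We bound the number of possibilities for these data by going through the vertices in order.

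By Lemma \ref{kalai}, the $2$-cells are known from $\Gamma$. Suppose that a $2$-cell contains consecutive edges $\alpha,\epsilon,\alpha'$, where $\epsilon$ joins $x$ to $x'$, the edge $\alpha$ is at $x$, and $\alpha'$ is at $x'$. The tight set of the $2$-cell arises from that of $\epsilon$ by deleting one position. Therefore
\begin{equation}\label{transport}
\lambda(x,\alpha)\,=\,\lambda(x',\alpha').
\end{equation}

At the first vertex there are at most $(rn)^{r+n-1}$ possibilities for the tree and the labels. Let $x$ be a later vertex, and let $\epsilon_1,\ldots,\epsilon_k$ be its edges to earlier neighbors. The tight sets of these edges are already known.

Suppose that $k\ge2$. Then $T(x)$ is the union of the tight sets of $\epsilon_1$ and $\epsilon_2$, and this also determines $f_1=\lambda(x,\epsilon_1)$ and $f_2=\lambda(x,\epsilon_2)$. By (\ref{transport}) we know the label of every edge at $x$ that shares a $2$-cell with $\epsilon_1$ or $\epsilon_2$. By (b), the label of any remaining edge joins a node of $f_1$ to a node of $f_2$. A tree has at most one such position other than $f_1$ and $f_2$. So all data at $x$ are determined.

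Suppose that $k=1$. There are at most $rn$ choices for $f_1$, and each determines $T(x)$. By (b), equation (\ref{transport}) gives all labels at $x$ except for at most two, one for each node of $f_1$. By (a), these can be assigned in at most two ways.

Altogether there are at most $(rn)^{r+n-1}(2rn)^d\le(2rn)^{rn}$ possibilities. The second assertion follows from Theorem \ref{main} and (\ref{logr}), since $rn\log(2rn)=O(d\log r)$.
\qed

\section{Parametric families and the Birkhoff polytope}

The lattice point argument in Proposition \ref{upper} does not give a bound of the form $F^{O(k)}$ on an arbitrary $k$-dimensional subspace. We replace it by showing that approximate knowledge of the short cycles leaves few candidates for each optimal matching.

The proof combines two known techniques: discarding an edge after solving a rounded problem, due to Tardos \cite{Tar}, and cutting a graph along a slowly growing ball, as in \cite{Awe}. Short cycles also control perfect matchings in the work of Fenner, Gurjar and Thierauf \cite{FGT}.

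Fix an integer $h\ge\log n$. Let $\mathcal H$ be the set of linear forms $n^2C-qC'$ on $\RR^{r\times n}$, where $C$ and $C'$ are alternating sums of cycles of length at most $4h$, and $q$ is an integer with $|q|\le n^2$. There are at most $2(rn)^{2h}$ such alternating sums, so
\begin{equation}\label{sizeH}
\log|\mathcal H|\,=\,O(h\log r).
\end{equation}
For a sign vector $\sigma$ of $\mathcal H$, let $\Omega_\sigma$ be the set of matrices with that sign vector.

\begin{lem}\label{candidates}
Fix $\sigma$ and put $\kappa=3\log^2n/h$. Let $G$ be a subgraph of $K_{r,n}$ with $\nu$ nodes, of which at most $n$ are rows. There is a list of at most $\nu^{\kappa\nu}$ spanning subgraphs of $G$ such that, for every $V\in\Omega_\sigma$,
\begin{itemize}
\item[(i)] all perfect matchings of any one listed subgraph have the same weight, and
\item[(ii)] every perfect matching of $G$ of least weight lies in a listed subgraph.
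\end{itemize}
Here $0^0=1$.
\end{lem}

\begin{proof}
We use induction on the number of nodes plus edges. If $\nu=0$, we list $G$ itself. If $G$ has no perfect matching, the list is empty. Otherwise there are two cases.

\smallskip
\emph{Case 1: all distances in $G$ are at most $2h$.}
Take a breadth-first spanning tree. Its fundamental cycles have even length at most $4h+1$, hence at most $4h$. By adding constants to rows and columns we turn $V$ into weights $w$ that vanish on the tree. This changes the weights of all perfect matchings by the same amount. For a non-tree edge $e$, the weight $w_e$ is an alternating sum of its fundamental cycle.

The sign vector $\sigma$ tells us whether all $w_e$ vanish. If they do, we list $G$ itself. If not, $\sigma$ determines an edge $f$ with $|w_f|$ maximal, as well as all the integers
$$ a_e\,=\,\bigl\lfloor\, n^2w_e/|w_f|\,\bigr\rfloor. $$
By duality for the assignment problem \cite[Chapter 17]{Sch}, there are numbers $y_i,z_j$ such that the reduced weights $c_{ij}=a_{ij}-y_i-z_j$ are nonnegative on $G$ and vanish on some perfect matching $M_0$. On the fundamental cycle of $f$, the alternating sum of $c$ equals that of $a$, which is $\pm n^2$. Each half of this cycle has at most $n$ edges, so $c_g\ge n$ for some edge $g$. We choose $g$ using only $\sigma$.

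Let $M$ be a perfect matching containing $g$. Then $a(M)-a(M_0)=c(M)\ge n$. Rounding lowers each of the at most $n$ entries of $M_0$ by less than one, so
$$ \frac{n^2}{|w_f|}\bigl(w(M)-w(M_0)\bigr) \,\,>\,\, a(M)-a(M_0)-n \,\,\ge\,\, 0. $$
Thus $g$ lies in no perfect matching of least weight, for any $V\in\Omega_\sigma$. The list for $G\setminus g$ serves for $G$.

\smallskip
\emph{Case 2: two nodes have distance greater than $2h$, possibly infinite.}
The balls of radius $h$ around them are disjoint, so one of these balls has at most $\nu/2\le n$ nodes. Let $B_t$ be the ball of radius $t$ with the same center. Since $|B_0|=1$, some $t<h$ satisfies $|B_{t+1}|\le n^{1/h}|B_t|$. Put $A=B_t$ and $S=B_{t+1}\setminus B_t$, and let $D$ be the set of all other nodes. No edge joins $A$ to $D$, and both sets have fewer than $\nu$ nodes. Because $h\ge\log n$, we have
$$ |A|\le\nu/2 \qquad\hbox{and}\qquad |S|\,\le\,(n^{1/h}-1)|A|\,\le\,\frac{2\log n}{h}\,|A|. $$

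Consider the matchings $P$ in $G$ that cover $S$ and have every edge meeting $S$. There are at most $n^{|S|}\le2^{\kappa|A|}$ of them. Deleting the nodes of $P$ leaves the disjoint union of a graph on a subset of $A$ and a graph on a subset of $D$. We list all unions of $P$ with one subgraph from each of the lists for these two graphs.

Property (i) is inherited. Property (ii) holds because a perfect matching of least weight consists of some $P$ and of perfect matchings of least weight in the two remaining graphs. The length of the list is at most
$$ 2^{\kappa|A|}\,|A|^{\kappa|A|}\,|D|^{\kappa|D|} \,\,\le\,\, \nu^{\kappa|A|}\,\nu^{\kappa|D|} \,\,\le\,\, \nu^{\kappa\nu}. \qedhere $$
\end{proof}

We now take $h=\lceil\sqrt n\log n\rceil$. The list for a square submatrix then has length at most
\begin{equation}\label{sizeL}
L\,=\,(2n)^{2\kappa n}\,=\,\exp\bigl(O(\sqrt n\log^2n)\bigr).
\end{equation}

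\noindent{\sl Proof of Theorem \ref{families}: }
The lower bound is Corollary \ref{largen}. For the upper bound, note that a $k$-dimensional affine subspace meets at most $(2|\mathcal H|+1)^k$ of the sets $\Omega_\sigma$. Fix one of them.

For each square submatrix, select one perfect matching from every listed subgraph that has one. By Lemma \ref{candidates}, the order relations among the weights of the selected matchings determine all optimal perfect matchings of that submatrix. There are at most $\binom{r+n}{n}\le(r+n)^2F$ square submatrices. By Lemma \ref{matchings}, the type of $V\in\Omega_\sigma$ is therefore determined by the signs of at most $(r+n)^2FL^2$ linear forms. Using (\ref{sizeH}) and (\ref{sizeL}), we get
$$ \log N_k(r,n)\,\,\le\,\, k\,\bigl(\log F+O(h\log r+\sqrt n\log^2n)\bigr). $$
By (\ref{Fbounds}) and (\ref{logr}), the error term is $O(\log^2n/\sqrt n)\cdot\log F$.
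\qed

\medskip

The Birkhoff polytope is the convex hull of the $n\times n$ permutation matrices, that is, the Newton polytope of the tropical determinant. The largest number of vertices in one of its planar projections lies between $2^{\Omega(\log^2n)}$ and $2^{O(n)}$; see \cite{HY}. Applying Lemma \ref{candidates} to a single determinant shows that this number is subexponential.

\begin{cor}
Every linear image of the $n\times n$ Birkhoff polytope in $\RR^2$ has at most $2^{O(\sqrt n\log^2n)}$ vertices.
\end{cor}

\begin{proof}
Let $r=n$, and write the linear map as $M\mapsto(A(M),A'(M))$ for two matrices $A$ and $A'$. Each vertex of the image is the unique minimizer of a functional $(\pm1,\lambda)$ with $\lambda\in\RR$. The corresponding matrices $V=\pm A+\lambda A'$ lie on two lines, which meet at most $2(2|\mathcal H|+1)$ of the sets $\Omega_\sigma$.

Given a vertex and such a matrix $V\in\Omega_\sigma$, take a subgraph in the list for $\sigma$ and $K_{n,n}$ that contains an optimal perfect matching. All perfect matchings of this subgraph are optimal for $V$, so they all map to the given vertex. Different vertices thus give different subgraphs. Their number is at most $2(2|\mathcal H|+1)L$, and the bound follows from (\ref{sizeH}) and (\ref{sizeL}).
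\end{proof}

\end{document}
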